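# Quantum measurable cardinals for arbitrary von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blecher and Weaver determined when $B(\ell^2(\kappa))$ has a singular countably additive state, or such a pure state. We classify all countably additive states on all von Neumann algebras. Each is uniquely an integral of mutually orthogonal normal states against a "rigid" measure defined on a full power set. Purity, factoriality, type and degree of additivity can be read off from this integral. We deduce the pure-state part of the Blecher–Weaver theorem for every von Neumann algebra, and we answer their question about nonatomic algebras. We also prove in ZFC that every regular factor state is countably additive, and we characterize strongly compact cardinals by pure states.

## 1. Introduction

We work in ZFC. Throughout, $M$ is a von Neumann algebra and $\kappa$ is an uncountable cardinal.

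Let $\phi$ be a state on $M$, with GNS representation $\pi_\phi$. A projection $p$ is *null* if $\phi(p)=0$. The state $\phi$ is

- *${<}\kappa$-additive* if it is additive on orthogonal families of fewer than $\kappa$ projections, and *countably additive* if this holds for $\kappa=\aleph_1$;
- *regular* if countable joins of null projections are null;
- *Jauch–Piron* if the join of any two null projections is null;
- *singular* if it dominates no nonzero normal positive functional;
- a *factor state* (of type I, II or III) if $\pi_\phi(M)''$ is a factor (of that type).

Pure states are factor states. Countably additive states are regular, and regular states are Jauch–Piron. A cardinal is *Ulam measurable* if it is greater than or equal to some measurable cardinal.

### Previous results

Blecher and Weaver [BW, Theorem 2.4] proved that $B(\ell^2(\kappa))$ has a singular countably additive pure state if and only if $\kappa$ is Ulam measurable. It has a singular ${<}\kappa$-additive pure state if and only if $\kappa$ is measurable. Dropping purity gives the corresponding real-valued notions. Their proof uses the solution of the Kadison–Singer problem.

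They extended the real-valued statements to arbitrary $M$ [BW, Theorem 7.2]. For pure states they obtained only a necessary condition, and they left open whether a nonatomic von Neumann algebra can have a countably additive pure state. (In the arXiv text, the statement of [BW, Theorem 7.3] mentions minimal projections, but its proof produces only nonzero projections. The open question is stated immediately before it.)

Blecher and Labuschagne [BL, Theorem 4.3] recently disintegrated countably additive states on *products of $\sigma$-finite algebras* into normal states. They deduced that every countably additive state on any $M$ is sequentially weak\* continuous. For general $M$, their decomposition is made on the subalgebra generated by a given sequence, and depends on that sequence.

Hamhalter proved that regular *pure* states are countably additive [Ha, Theorem 10.3.7]. Bunce and Hamhalter [BH2] proved, *assuming the continuum hypothesis*, that Jauch–Piron factor states on properly infinite algebras are countably additive. I quote the latter result from memory, and neither result is used below.

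For $B(H)$, Solovay's note [So] treats Gleason's theorem in nonseparable dimension. I have had access only to its opening, but I recall that it announces an integral formula. I therefore claim no priority for the existence of an integral or diagonal representation when $M=B(H)$.

### New results

A *charge* on a set $I$ is a finitely additive probability defined on **all** subsets of $I$. A *measure* is a countably additive charge. A charge is *regular* if countable unions of null sets are null.

**Definition.** A charge on $I$ is *rigid* if, for every partition of $I$ into countable sets, some conull set meets each piece in at most one point.

Two-valued measures are the same as countably complete ultrafilters, possibly principal. They are rigid: number the points of each piece by distinct integers, and note that the points receiving some one integer form a conull set.

**Theorem A (classification).** *Let $\phi$ be a countably additive state on any von Neumann algebra $M$. There are a set $I$, a rigid measure $\mu$ on $I$, and normal states $\phi_i$ on $M$ with mutually orthogonal supports $s_i$, such that*
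$$\phi(x)=\int_I\phi_i(x)\,d\mu(i)\qquad\text{for all }x\in M. \tag{1}$$
*These data are unique up to deleting null sets and relabelling. Conversely, any such data define a countably additive state. Moreover:*

(a) *$\phi$ is singular iff $\mu$ vanishes on singletons.*

(b) *$\phi$ is ${<}\kappa$-additive iff $\mu$ is.*

(c) *$\phi$ is pure iff $\mu$ is two-valued and almost every $s_i$ is a minimal projection.*

(d) *$\phi$ is a factor state iff $\mu$ is two-valued and almost every $s_iMs_i$ is a factor.*

(e) *For $T\in\{\mathrm{I},\mathrm{II},\mathrm{III}\}$, the algebra $\pi_\phi(M)''$ has type $T$ iff almost every $s_iMs_i$ has type $T$.*

The next theorem extends the pure-state part of [BW, Theorem 2.4] to all von Neumann algebras and answers the question above.

**Theorem B (existence).**

(a) *An algebra without minimal projections has no countably additive pure state.*

(b) *$M$ has a singular ${<}\kappa$-additive pure state iff, for some measurable cardinal $\lambda\ge\kappa$, it contains $\lambda$ mutually orthogonal minimal projections.*

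(c) *For $T\in\{\mathrm{I},\mathrm{II},\mathrm{III}\}$, $M$ has a singular ${<}\kappa$-additive factor state of type $T$ iff, for some measurable $\lambda\ge\kappa$, it contains $\lambda$ mutually orthogonal nonzero projections $q_i$ with each $q_iMq_i$ a factor of type $T$.*

The third theorem weakens purity to factoriality in Hamhalter's theorem. It also removes the continuum hypothesis from the Bunce–Hamhalter theorem.

**Theorem C (automatic additivity).**

(a) *Every regular factor state on a von Neumann algebra is countably additive.*

(b) *If $M$ is properly infinite or a factor, every Jauch–Piron factor state on $M$ is countably additive.*

Finally, we strengthen the Blecher–Weaver theorem for $B(H)$ itself. In part (a), both purity and countable additivity are replaced by weaker hypotheses. Write $\omega_e(x)=\langle xe,e\rangle$. Two ultrafilters are *isomorphic* if a bijection between a member of one and a member of the other carries the first ultrafilter to the second.

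**Theorem D.**

(a) *$\kappa$ is Ulam measurable iff $B(\ell^2(\kappa))$ has a singular Jauch–Piron factor state.*

(b) *$\kappa$ is measurable iff $B(\ell^2(\kappa))$ has a singular ${<}\kappa$-additive factor state.*

(c) *A regular cardinal $\kappa$ is strongly compact iff the following holds for every Hilbert space $H$. Whenever $\mathcal P\subseteq B(H)$ is a set of projections, any fewer than $\kappa$ of which have nonzero meet, some ${<}\kappa$-additive pure state equals $1$ on all of $\mathcal P$.*

(d) *The countably additive pure states on $B(\ell^2(\kappa))$ are exactly the states $\lim_U\omega_{e_\alpha}$, where $(e_\alpha)_{\alpha<\kappa}$ is an orthonormal basis and $U$ is a countably complete ultrafilter on $\kappa$. Two of them have equivalent GNS representations iff their ultrafilters are isomorphic.*

The main new step is in Sections 2 and 3. Given a regular state, we find a single partition of unity into $\sigma$-finite projections for which *every* element of $M$ is exactly block diagonal on a conull set of blocks. The Kadison–Singer theorem is not needed.

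### Standard facts

We use basic von Neumann algebra theory, including comparison of projections [KR, Chapter 6], and the following facts.

- **(F1)** A state is normal iff it is completely additive on projections [Ta, III.3.11].
- **(F2)** The decomposition into normal and singular parts is given by a central projection of $M^{**}$ [Ta, III.2]. Hence a factor state is normal or singular. A singular state vanishes on some nonzero projection [Ta, III.3.8].
- **(F3)** If a von Neumann algebra has a separating vector, all its normal states are vector states [KR, 7.2.3].
- **(F4)** For a projection $e$ in a von Neumann algebra $R\subseteq B(H)$, the commutant of $eRe$ on $eH$ is $R'e$ [KR, §5.5]. Also, $R$ has type I, II or III iff $R'$ has that type [KR, 9.1.3].
- **(F5)** If $U$ is a nonprincipal countably complete ultrafilter on $I$, the least size of a subfamily of $U$ whose intersection is not in $U$ is a measurable cardinal $\le|I|$. Strongly compact cardinals are measurable, and measurable cardinals exceed $2^{\aleph_0}$ [Je, Chapters 10 and 20].

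We also use repeatedly that $\phi(p)=1$ implies $\phi(x)=\phi(pxp)$ for all $x$.

## 2. Making a charge rigid

The first lemma is Ulam's classical argument.

**Lemma 2.1.** *If $\mu$ is a regular charge on $I$, every function $h:I\to\omega_1$ is bounded on a conull set.*

*Proof.* Let $\nu$ be the image charge on $\omega_1$. Only countably many singletons have positive charge, so some final segment $Y=[\beta,\omega_1)$ contains none of them. By regularity, countable subsets of $Y$ are null. We show that $Y$ is null.

Suppose not. Choose injections $f_\gamma:\gamma\to\mathbb N$ for $\gamma<\omega_1$, and put
$$A_{\alpha,n}=\{\gamma\in Y:\gamma>\alpha,\ f_\gamma(\alpha)=n\}.$$
For each $\alpha<\omega_1$, the set $\bigcup_nA_{\alpha,n}$ is cocountable in $Y$. So some $A_{\alpha,n(\alpha)}$ is not null. Uncountably many $\alpha$ share the same value $n(\alpha)$, and the corresponding sets are pairwise disjoint. A charge cannot have uncountably many disjoint non-null sets. ∎

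The next proof combines Ulam's theorem with transversals, a device familiar from the theory of invariant measures defined on all subsets [EM].

**Lemma 2.2.** *Let $\mu$ be a regular charge on $I$. There is an equivalence relation $R$ on $I$ with countable classes such that the image of $\mu$ on $I/R$ is rigid.*

*Proof.* Call an equivalence relation *countable* if its classes are countable. We claim that there is a countable $R$ such that

> $(*)$ every countable equivalence relation $S\supseteq R$ agrees with $R$ on some conull set.

Suppose not. Then we can build an increasing sequence $(R_\alpha)_{\alpha<\omega_1}$ of countable equivalence relations such that $R_{\alpha+1}$ agrees with $R_\alpha$ on no conull set. We start with equality and take unions at limit stages. Let $R_{\omega_1}$ be the union of the whole sequence, and write $[i]_\alpha$ for the $R_\alpha$-class of $i$.

Each $R_{\omega_1}$-class has size at most $\aleph_1$. Choose $c:I\to\omega_1$ injective on each of these classes. By Lemma 2.1, $c$ is bounded on a conull set $C_0$. Hence $[i]_{\omega_1}\cap C_0$ is countable for every $i$, and there is $h(i)<\omega_1$ with
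$$[i]_{\omega_1}\cap C_0\subseteq[i]_{h(i)}.$$
By Lemma 2.1 again, there are $\alpha<\omega_1$ and a conull $C\subseteq C_0$ with $h\le\alpha$ on $C$. Then $R_{\omega_1}$ agrees with $R_\alpha$ on $C$. So does $R_{\alpha+1}$, a contradiction. This proves the claim.

A partition of $I/R$ into countable sets corresponds to a countable $S\supseteq R$. If $S$ agrees with $R$ on a conull set $C$, then the image of $C$ in $I/R$ is conull and meets each piece at most once. ∎

## 3. The structure of regular states

The nonzero $\sigma$-finite projections are exactly the supports of normal states. Countable orthogonal sums of them are $\sigma$-finite, and by Zorn's lemma $1$ is an orthogonal sum of them. For an orthogonal family $(p_i)_{i\in I}$ and $A\subseteq I$, write $p_A=\sum_{i\in A}p_i$.

**Lemma 3.1.** *If $p$ is $\sigma$-finite, $(p_i)$ is an orthogonal family of projections and $x\in M$, then $p_ixp=0$ for all but countably many $i$.*

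*Proof.* We may assume that $p$ is the support of a normal state $\omega$. Then $\sum_i\omega(x^*p_ix)\le\|x\|^2$, and $\omega(x^*p_ix)=0$ implies $p_ixp=0$. ∎

**Lemma 3.2 (exact paving).** *Let $\phi$ be a state and $(p_i)_{i\in I}$ an orthogonal family of $\sigma$-finite projections such that $A\mapsto\phi(p_A)$ is a rigid charge. Put $E(x)=\sum_ip_ixp_i$. For each $x\in M$ there is a conull $C\subseteq I$ with*
$$p_Cxp_C=p_CE(x)p_C.$$
*Consequently $\phi=\phi\circ E$.*

*Proof.* Join distinct $i,j\in I$ by an edge if $p_ixp_j\ne0$ or $p_jxp_i\ne0$. By Lemma 3.1, applied to $x$ and $x^*$, every vertex has countably many neighbours. So the connected components are countable. Take a conull $C$ meeting each component at most once. Then $p_ixp_j=0$ for distinct $i,j\in C$, which is the displayed identity. Since $\phi(p_C)=1$, it gives $\phi(x)=\phi(E(x))$. ∎

**Definition.** A *supporting family* for $\phi$ is an orthogonal family $(s_i)_{i\in I}$ of nonzero $\sigma$-finite projections such that

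- **(S1)** $\mu(A)=\phi(s_A)$ is a rigid regular charge on $I$;
- **(S2)** for $x\in M_+$, we have $\phi(x)=0$ iff $s_ixs_i=0$ for $\mu$-almost every $i$.

For a projection $q$, applying (S2) to $1-q$ gives
$$\phi(q)=1\iff s_i\le q\ \text{ for almost every }i. \tag{2}$$
So the "quantum filter" $\{q:\phi(q)=1\}$ is generated by the commuting projections $s_A$ with $A$ conull.

**Theorem 3.3.** *Every regular state has a supporting family. It is unique up to deleting null sets and relabelling.*

*Proof. Existence.* Write $1=\sum_{i\in I}p_i$ with each $p_i$ $\sigma$-finite. The charge $\mu(A)=\phi(p_A)$ is regular. After summing the $p_i$ over the classes given by Lemma 2.2, we may assume that $\mu$ is rigid.

Let $\mathcal S$ be the set of projections $s=\sum_is_i$ with $s_i\le p_i$ and $\phi(s)=1$. It contains $1$, and by regularity it is closed under countable meets. We claim that some $s\in\mathcal S$ is *essentially minimal*: if $t\in\mathcal S$ and $t\le s$, then $t_i=s_i$ almost everywhere.

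Otherwise, taking meets at limit stages, we obtain a decreasing sequence $(s^\alpha)_{\alpha<\omega_1}$ in $\mathcal S$ such that $\{i:s_i^{\alpha+1}\ne s_i^\alpha\}$ is never null. Since $p_i$ is $\sigma$-finite, the sequence $(s^\alpha_i)_\alpha$ is constant from some $h(i)<\omega_1$ onwards. By Lemma 2.1, $h\le\alpha$ almost everywhere for some $\alpha<\omega_1$. Then $s_i^{\alpha+1}=s_i^\alpha$ almost everywhere, a contradiction.

Fix an essentially minimal $s$. We have $\phi(s_A)=\phi(sp_As)=\mu(A)$. In particular $\{i:s_i=0\}$ is null, and we delete it. Then (S1) holds. By Lemma 3.2, $\phi=\phi\circ E$, where $E(x)=\sum_is_ixs_i$.

Let $x\ge0$. If $s_ixs_i=0$ outside a null set $A$, then $E(x)\le\|x\|s_A$, so $\phi(x)=0$.

Conversely, suppose $\phi(x)=0$ and put $y=E(x)$. The spectral projections $1_{(1/n,\infty)}(y)\le ny$ are null. By regularity the support $r$ of $y$ is null. Now $r=\sum_ir_i$, where $r_i\le s_i$ is the support of $s_ixs_i$. Thus $s-r\in\mathcal S$, and essential minimality gives $r_i=0$ almost everywhere. This proves (S2).

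*Uniqueness.* Let $(s_i)_{i\in I}$ and $(t_j)_{j\in J}$ be supporting families, with charges $\mu$ and $\nu$. Form the bipartite graph on $I\sqcup J$ that joins $i$ to $j$ when $s_it_j\neq0$. Its components are countable by Lemma 3.1. By rigidity, choose conull sets $C\subseteq I$ and $D\subseteq J$, each meeting every component at most once.

By (2), the set $C_0=\{i\in I:s_i\le t_D\}$ is conull. For $i\in C_0$, exactly one term of the sum $s_i=\sum_{j\in D}t_js_i$ is nonzero. So $s_i\le t_{f(i)}$ for some $f(i)\in D$. Symmetrically, using $C$, we get $t_j\le s_{g(j)}$ for all $j$ in a conull set $D_0$.

For $B\subseteq J$ we have $s_{f^{-1}(B)}\le t_B$, so $\mu(f^{-1}(B))\le\nu(B)$. Applying this also to $J\setminus B$ gives equality. Hence $C_1=f^{-1}(D_0)$ and $f(C_1)$ are conull. For $i\in C_1$,
$$0\neq s_i\le t_{f(i)}\le s_{g(f(i))}.$$
This forces $g(f(i))=i$ and $s_i=t_{f(i)}$. So $f:C_1\to f(C_1)$ is the required charge-preserving relabelling. ∎

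Given a supporting family, identify the bounded product
$$N=\prod_{i\in I}s_iMs_i$$
with a von Neumann subalgebra of $M$ whose unit is $s_I$. Then $\phi|_N$ is a state on $N$.

**Lemma 3.4.** *The commutants $\pi_\phi(M)'$ and $\pi_{\phi|_N}(N)'$ are isomorphic. Hence $\phi$ is pure, is a factor state, or generates an algebra of type $T$, iff the same is true of $\phi|_N$.*

*Proof.* Let $(\pi,H,\xi)$ be the GNS triple of $\phi$, let $R=\pi(M)''$, and put
$$e=\bigwedge\{\pi(s_A):A\text{ conull}\}\in R.$$
Then $e\xi=\xi$. Each $s_A$ is central in $N$, so $e$ commutes with $\pi(N)$. With $E(x)=\sum_is_ixs_i$, Lemma 3.2 gives
$$e\pi(x)e=\pi(E(x))e\qquad(x\in M).$$
Therefore $eH=\overline{e\pi(M)\xi}=\overline{\pi(N)\xi}$, so the action of $N$ on $eH$ is the GNS representation of $\phi|_N$.

Its image $\pi(N)e=e\pi(M)e$ is weakly dense in $eRe$. By (F4), its commutant is $R'e$. The homomorphism $a\mapsto ae$ from $R'$ onto $R'e$ is injective, because $\xi\in eH$ is separating for $R'$. The last assertion follows, using (F4) for the types. ∎

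## 4. Products modulo a measure

In this section $\mu$ is a measure on $I$, and each $M_i$ is a von Neumann algebra with a faithful normal state $\theta_i$. Let $N=\prod_iM_i$. Let $\rho$ be the GNS representation of the state $x\mapsto\int\theta_i(x_i)\,d\mu$, and put $Q=\rho(N)$.

The next lemma is essentially [BL, Section 4]. We include a short spatial proof.

**Lemma 4.1.**

(a) *$Q$ is a von Neumann algebra with a cyclic and separating vector. Moreover $\rho(x)=0$ iff $x_i=0$ almost everywhere.*

(b) *Let $\psi$ be a state on $N$ with $\psi(1_A)=\mu(A)$ for all $A\subseteq I$. Then $\psi=\bar\psi\circ\rho$ for a state $\bar\psi$ on $Q$. If $\psi$ is countably additive, then $\bar\psi$ is normal. If $\bar\psi$ is normal, then $\psi(x)=\int\psi_i(x_i)\,d\mu$ for some normal states $\psi_i$ on $M_i$.*

*Proof.* (a) Represent $M_i$ on the GNS space $H_i$ of $\theta_i$, with cyclic and separating vector $\Omega_i$. Let $K$ be the space of all fields $\eta=(\eta_i)$ with $\eta_i\in H_i$ and $\int\|\eta_i\|^2d\mu<\infty$, modulo equality almost everywhere. No measurability questions arise, since all subsets of $I$ are measurable. The Riesz–Fischer argument shows that $K$ is a Hilbert space and that convergent sequences have subsequences converging almost everywhere.

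The algebras $N$ and $\prod_iM_i'$ act coordinatewise on $K$, and the two actions commute. The vector $\Omega=(\Omega_i)$ is cyclic for $N$. Indeed, given $\eta$ and $\varepsilon>0$, choose $x_i\in M_i$ with $\|x_i\Omega_i-\eta_i\|<\varepsilon$. Replace $x_i$ by $0$ wherever $\|x_i\|>n$. For large $n$, the resulting $x\in N$ satisfies $\|x\Omega-\eta\|<2\varepsilon$.

So this action of $N$ is $\rho$. The same argument shows that $\Omega$ is cyclic for $\prod_iM_i'$, hence separating for $Q''$. In particular $\rho(x)=0$ iff $x_i\Omega_i=0$ almost everywhere, iff $x_i=0$ almost everywhere.

Let $a\in Q''$ be a contraction. By Kaplansky's density theorem there are contractions $x^n\in N$ with $\rho(x^n)\Omega\to a\Omega$. Passing to a subsequence, $x_i^n\Omega_i\to(a\Omega)_i$ almost everywhere. For each $i$, let $x_i$ be a weak\* cluster point of $(x^n_i)_n$. Then $x\in N$ and $\rho(x)\Omega=a\Omega$, so $a=\rho(x)$. Thus $Q=Q''$.

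(b) By the Cauchy–Schwarz inequality, $\psi$ vanishes on fields supported on null sets. So it factors through $\rho$.

Suppose $\psi$ is countably additive. An orthogonal family of nonzero projections in $Q$ is countable, because $Q$ has a separating vector. Lift its members to $N$ and set the lifts to zero on one null set. This gives orthogonal projections $q^n\in N$. By dominated convergence, $\rho(\sum_nq^n)=\sum_n\rho(q^n)$. Hence $\bar\psi$ is completely additive, and it is normal by (F1).

If $\bar\psi$ is normal, (F3) gives $\eta\in K$ with $\psi(x)=\int\langle x_i\eta_i,\eta_i\rangle\,d\mu$. Taking $x=1_A$ for all $A$ shows that $\|\eta_i\|=1$ almost everywhere. Put $\psi_i=\omega_{\eta_i}$ there, and $\psi_i=\theta_i$ elsewhere. ∎

**Lemma 4.2.**

(a) *$Q=\mathbb C$ iff $\mu$ is two-valued and $M_i=\mathbb C$ almost everywhere.*

(b) *$Q$ is a factor iff $\mu$ is two-valued and almost every $M_i$ is a factor.*

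(c) *$Q$ has type $T\in\{\mathrm I,\mathrm{II},\mathrm{III}\}$ iff almost every $M_i$ does.*

*Proof.* By Lemma 4.1(a), a \*-algebraic identity among finitely many elements holds in $Q$ iff it holds almost everywhere for their lifts. In particular, projections lift to projections. Moreover, for $x\in N$ and a projection $q\in N$:

- $\rho(x)$ is central iff almost every $x_i$ is central;
- $\rho(q)$ is abelian iff almost every $q_i$ is abelian;
- $\rho(q)$ is finite iff almost every $q_i$ is finite.

The "if" directions follow from the remark on identities. For "only if", suppose the property fails on a non-null set $A$, and choose a witness for each $i\in A$. The witnesses are, respectively, a contraction not commuting with $x_i$, two noncommuting contractions in $q_iM_iq_i$, or a partial isometry $v_i$ with $v_i^*v_i=q_i$ and $v_iv_i^*<q_i$. Off $A$, use $0$ in the first two cases and $v_i=q_i$ in the third. These bounded fields witness failure in $Q$.

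(a), (b) If $Q$ is a factor, the central projections $\rho(1_A)$ are trivial, so $\mu$ is two-valued. Nontrivial projections (respectively, nontrivial central projections) in a non-null set of the $M_i$ give one in $Q$. This proves both forward implications. The converses hold because a bounded scalar function is almost everywhere constant for a two-valued measure.

(c) Consider the following four properties of an algebra:

1. every nonzero projection dominates a nonzero abelian projection;
2. every nonzero projection dominates a nonzero finite projection;
3. there is no nonzero abelian projection;
4. there is no nonzero finite projection.

If one of these fails for a non-null set of the $M_i$, choose a projection witnessing the failure at each such $i$, and $0$ elsewhere. By the equivalences above, its image witnesses failure in $Q$. If property 1 or 2 holds almost everywhere, choosing subprojections coordinatewise shows that it holds in $Q$. If property 3 or 4 holds almost everywhere, it holds in $Q$ by lifting projections.

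Type I is property 1, type II is properties 2 and 3 together, and type III is property 4. ∎

## 5. Proofs of Theorems A and B

**Lemma 5.1.** *If $\mu$ is a ${<}\kappa$-additive measure and $(\phi_i)$ is any family of normal states on $M$, then $\phi=\int\phi_i\,d\mu$ is a ${<}\kappa$-additive state.*

*Proof.* Let $(q_\alpha)_{\alpha\in L}$ be orthogonal projections with $|L|<\kappa$. The set $L_0=\{\alpha:\phi(q_\alpha)>0\}$ is countable. A union of fewer than $\kappa$ null sets is null. So for almost every $i$ we have $\phi_i(q_\alpha)=0$ for all $\alpha\notin L_0$ simultaneously. For these $i$, normality gives
$$\phi_i\Big(\sum_{\alpha\in L}q_\alpha\Big)=\sum_{\alpha\in L_0}\phi_i(q_\alpha).$$
Now integrate, using monotone convergence. ∎

**Proof of Theorem A.** The converse assertion follows from Lemma 5.1.

*Existence.* First, $\phi$ is regular. If the projections $q_n$ $(n\geq1)$ are null, then $y=\sum2^{-n}q_n$ satisfies $\phi(y)=0$. Its support $\bigvee q_n$ is the sum of the null spectral projections $1_{(1/(k+1),\,1/k]}(y)$, and so is null.

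Take a supporting family $(s_i)$ from Theorem 3.3. Its charge $\mu$ is a rigid measure. Apply Lemma 4.1(b) to $\phi|_N$, with $M_i=s_iMs_i$ and any faithful normal states $\theta_i$. Together with Lemma 3.2, this gives
$$\phi(x)=\phi\Big(\sum_is_ixs_i\Big)=\int\psi_i(s_ixs_i)\,d\mu(i)\qquad(x\in M).$$
Put $\phi_i(x)=\psi_i(s_ixs_i)$, and let $t_i\le s_i$ be the support of $\phi_i$. Then $\phi(\sum_it_i)=1$, so $t_i=s_i$ almost everywhere by (2). Deleting a null set gives (1).

*Uniqueness.* In any representation as in the theorem, the supports form a supporting family with charge $\mu$. Indeed, $\phi(s_A)=\mu(A)$. Also, for $x\ge0$, we have $\phi(x)=0$ iff $\phi_i(x)=0$ almost everywhere, iff $s_ixs_i=0$ almost everywhere.

By Theorem 3.3, we may therefore assume that two representations $(\phi_i)$ and $(\phi_i')$ have the same index set, measure and supports. Choose contractions $x_i\in s_iMs_i$ with $(\phi_i-\phi_i')(x_i)=\|\phi_i-\phi'_i\|$. Evaluating both representations at $\sum_ix_i$ gives $\int\|\phi_i-\phi_i'\|\,d\mu=0$.

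*Part (a).* If $\mu(\{i\})>0$, then $\phi\ge\mu(\{i\})\phi_i$, so $\phi$ is not singular. If $\mu$ vanishes on singletons, then every $\sigma$-finite projection is null, by Lemma 3.1 and (1). A normal positive functional dominated by $\phi$ then vanishes on its own support, so it is zero.

*Part (b).* This follows from Lemma 5.1 and the identity $\mu(A)=\phi(s_A)$.

*Parts (c)–(e).* Apply Section 4 with $M_i=s_iMs_i$ and $\theta_i=\phi_i|_{M_i}$. Then $\rho=\pi_{\phi|_N}$, so $\pi_{\phi|_N}(N)''=Q$. Since $Q$ has a cyclic and separating vector, it is irreducible iff $Q=\mathbb C$. The three statements now follow from Lemmas 3.4 and 4.2. ∎

**Proof of Theorem B.** Part (a) is immediate from Theorem A(c).

Suppose $\phi$ is a state as in (b) or (c). By Theorem A, its measure is a nonprincipal $\kappa$-complete ultrafilter on $I$. After deleting a null set, all the $s_i$ are projections of the required kind. By (F5), there is a measurable $\lambda$ with $\kappa\le\lambda\le|I|$.

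Conversely, let $(q_i)_{i<\lambda}$ be projections as in (b) or (c). Choose normal states $\phi_i$ with supports $s_i\le q_i$. In case (b), $s_i=q_i$ is minimal. In case (c), $s_iMs_i$ is a nonzero corner of a factor of type $T$, so it is itself a factor of type $T$. Let $U$ be a nonprincipal $\lambda$-complete ultrafilter on $\lambda$. Its two-valued measure is rigid, so Theorem A shows that $\lim_U\phi_i$ has the required properties. ∎

## 6. Proof of Theorem C

**Proof of Theorem C(a).** Let $\phi$ be a regular factor state. Take a supporting family $(s_i)$, with charge $\mu$ and product algebra $N$. By Lemma 3.4, $\phi|_N$ is a factor state. The projections $s_A$ are central in $N$, so $\mu$ is two-valued. A two-valued regular charge is countably additive, so Section 4 applies.

Write $\phi|_N=\bar\phi\circ\rho$ as in Lemma 4.1(b). Then $\bar\phi$ is a factor state on the von Neumann algebra $Q$. It is faithful by (S2) and Lemma 4.1(a). By (F2), it is not singular, and hence it is normal.

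Lemmas 4.1(b) and 3.2 now give $\phi(x)=\int\psi_i(s_ixs_i)\,d\mu$ with each $\psi_i$ normal. By Lemma 5.1, $\phi$ is countably additive. ∎

For part (b), it remains to pass from the Jauch–Piron property to regularity. The ideas for this step, small rotations and almost disjoint families, come from the literature on Jauch–Piron states [Am, BH1, BH2, Ha]. We give the full argument.

**Lemma 6.1.** *Let $\phi$ be Jauch–Piron, and let $q$ be a countable join of null projections. If $q\precsim r$ for some null projection $r$, then $q$ is null.*

*Proof.* Write $q=\bigvee h_n$ with $0=h_0\le h_1\le\cdots$ null. The projections
$$q_n=(r\vee h_n)-(r\vee h_{n-1})\qquad(n\ge1)$$
are null, mutually orthogonal, and orthogonal to $r$. By Kaplansky's formula, their sum satisfies
$$q':=(r\vee q)-r\sim q-(q\wedge r)\precsim r.$$
Choose $v$ with $v^*v=q'$ and $vv^*\le r$. Put
$$v_n=vq_n,\qquad r_n=v_nv_n^*,\qquad w_n=\cos(1/n)\,v_n+\sin(1/n)\,q_n,\qquad f_n=w_nw_n^*.$$
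When $q_n\ne0$, the element $v_n$ generates a copy of $M_2(\mathbb C)$ with unit $q_n+r_n$. These units are mutually orthogonal. Computing in $M_2(\mathbb C)$, we find that $f_n$ is a projection with
$$\|f_n-r_n\|\le1/n,\qquad f_n\vee r_n=q_n+r_n.$$
In particular each $f_n$ is null. Let $f=\sum_nf_n$. For every $m\geq 1$,
$$\phi(f)=\phi\Big(\sum_{n\ge m}f_n\Big)\le\phi\Big(\sum_{n\ge m}r_n\Big)+\frac1m=\frac1m.$$
So $f$ is null. Hence $f\vee r$ is null, and it dominates $q'+r\ge q$. ∎

We also need an elementary observation.

> $(\dagger)$ An uncountable family of commuting projections whose pairwise products are null has a null member.

Indeed, the values of $\phi$ on any finitely many of these projections have sum at most $1$.

**Proof of Theorem C(b).** By part (a), it suffices to show that $\phi$ is regular.

*Step 1: countable joins of null central projections are null.* This is trivial for a factor, so let $M$ be properly infinite. It suffices to consider $z=\sum_{n\geq1}z_n$, where the $z_n$ are orthogonal null central projections. Choose orthogonal projections $e_k\sim1$ for $k\in\mathbb N$. For $t\in[1,2]$, put
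$$r_t=\sum_nz_ne_{\lfloor tn\rfloor}\sim z.$$
The $r_t$ commute. For $t\ne t'$, the product $r_tr_{t'}$ lies under a finite sum of the $z_n$, so it is null. By $(\dagger)$, some $r_t$ is null. By Lemma 6.1, $z$ is null.

*Step 2: the general case.* By the Jauch–Piron property, it suffices to consider $q=\bigvee h_n$ with $h_1\le h_2\le\cdots$ null.

A factor state takes only the values $0$ and $1$ on central projections. So the comparison theorem gives, for each $m<n$, a central projection of $\phi$-value $1$ under which $h_m$ and $h_n-h_m$ are comparable. By Step 1, the meet $z$ of these central projections has $\phi(z)=1$. Since $\phi(zq)=\phi(q)$, we may replace every $h_n$ by $zh_n$. Thus we may assume that $h_m$ and $h_n-h_m$ are comparable whenever $m<n$. There are now two cases.

*Case 1: for some $m$, we have $h_n-h_m\precsim h_m$ for all $n>m$.* We claim that $q-h_m\precsim h_m$. It suffices to embed the projections $h_{n+1}-h_n$, for $n\ge m$, under $h_m$ with orthogonal ranges. After a central decomposition, $h_m$ is either properly infinite or finite.

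If $h_m$ is properly infinite, it contains infinitely many orthogonal copies of itself, and we use one copy for each $n$.

If $h_m$ is finite, we proceed recursively. Suppose the ranges used so far have sum $a\le h_m$, so that $a\sim h_n-h_m$. Since $h_{n+1}-h_m\precsim h_m$, there are orthogonal $b,b'\le h_m$ with $b\sim a$ and $b'\sim h_{n+1}-h_n$. By finiteness, $h_m-b\sim h_m-a$. Hence $h_{n+1}-h_n\precsim h_m-a$, and the recursion continues.

This proves the claim. By Lemma 6.1, $q-h_m$ is null, and therefore so is $q$.

*Case 2: for every $m$ there is $n>m$ with $h_m\precsim h_n-h_m$.* Passing to a subsequence, assume that $h_k\precsim b_k:=h_{k+1}-h_k$ for all $k$. For any infinite set $K=\{k_1<k_2<\cdots\}$, termwise comparison gives
$$q=h_{k_1}+\sum_{j\ge2}(h_{k_j}-h_{k_{j-1}})\precsim\sum_{j\ge1}b_{k_j}=b_K.$$
Let $K$ range over an uncountable family of infinite sets with pairwise finite intersections. By $(\dagger)$, some $b_K$ is null. By Lemma 6.1, $q$ is null. ∎

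The hypotheses of Theorem C cannot simply be dropped. The average of a faithful normal state and a singular state on $B(\ell^2(\mathbb N))$ is regular but not countably additive. A non-normal character of $\ell^\infty(\mathbb N)$ is a Jauch–Piron factor state that is not countably additive.

## 7. Proof of Theorem D

**Parts (a) and (b).** The forward implications follow from Theorem B(b), since countably additive pure states are Jauch–Piron factor states.

Conversely, a Jauch–Piron factor state on $B(\ell^2(\kappa))$ is countably additive by Theorem C(b). Every countably additive factor state on this algebra has type I, by Theorem A(e). An orthogonal family of nonzero projections in $B(\ell^2(\kappa))$ has size at most $\kappa$. So Theorem B(c) yields a measurable $\lambda\le\kappa$ in case (a), and a measurable $\lambda$ with $\kappa\le\lambda\le\kappa$ in case (b).

**Part (c).** Recall that a regular uncountable $\kappa$ is strongly compact if every proper $\kappa$-complete filter on any set extends to a $\kappa$-complete ultrafilter.

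Suppose $\kappa$ is strongly compact, and let $\mathcal P$ be as in the statement. Let $X$ be the unit sphere of $H$. The sets $X\cap pH$, for $p\in\mathcal P$, generate a proper $\kappa$-complete filter on $X$. Extend it to a $\kappa$-complete ultrafilter $W$. By Lemma 5.1, the state $\psi=\lim_{\xi\to W}\omega_\xi$ is ${<}\kappa$-additive. It equals $1$ on $\mathcal P$, but we do not know that it is pure.

Let $\mu$ and $(s_i)_{i\in I}$ be given by Theorem A for $\psi$. Then $\mu$ is ${<}\kappa$-additive, and $\kappa>2^{\aleph_0}$. If $\mu$ were atomless, repeated halving would partition $I$ into at most $2^{\aleph_0}$ null sets, which is impossible. So $\mu$ has an atom $A$. Then
$$U=\{B\subseteq I:\mu(A\setminus B)=0\}$$
is a $\kappa$-complete ultrafilter containing every conull set.

Choose unit vectors $e_i\in s_iH$. By Theorem A, the state $\phi=\lim_U\omega_{e_i}$ is pure and ${<}\kappa$-additive. For $p\in\mathcal P$, (2) gives $s_i\le p$ for $\mu$-almost every $i$. Hence $\phi(p)=1$.

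Conversely, assume the extension property, and let $F$ be a proper $\kappa$-complete filter on a set $X$. Apply the property to the diagonal projections $1_A\in B(\ell^2(X))$, for $A\in F$. We obtain a ${<}\kappa$-additive pure state $\phi$. By Theorem A, $\phi=\lim_U\omega_{e_i}$ for some orthonormal family $(e_i)_{i\in I}$ and some $\kappa$-complete ultrafilter $U$ on $I$.

Choose $g(i)\in X$ at which $e_i$ is nonzero. If $A\in F$, then (2) shows that $e_i$ is supported in $A$ for $U$-almost every $i$. So $g^{-1}(A)\in U$. The image of $U$ under $g$ is therefore a $\kappa$-complete ultrafilter extending $F$.

**Part (d).** The description of the states is Theorem A(c), after extending an orthonormal family to a basis.

Let $\phi=\lim_U\omega_{e_\alpha}$ and $\psi=\lim_V\omega_{f_\beta}$. If their GNS representations are equivalent, then $\psi=\phi(u^*\cdot u)$ for a unitary $u$, by Kadison transitivity [KR, 10.2.6]. Thus $\lim_U\omega_{ue_\alpha}=\lim_V\omega_{f_\beta}$. Uniqueness in Theorem A shows that $U$ and $V$ are isomorphic.

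Conversely, let $g:A\to B$ be an isomorphism, with $A\in U$ and $B\in V$. Define a partial isometry $v$ by $ve_\alpha=f_{g(\alpha)}$ for $\alpha\in A$, and $ve_\alpha=0$ otherwise. Then $\psi=\phi(v^*\cdot v)$ is a vector state of the irreducible representation $\pi_\phi$. So $\pi_\psi$ is equivalent to $\pi_\phi$. ∎

**Remark.** Every countably additive state $\phi$ on $B(H)$, pure or not, is diagonal in some orthonormal basis. The density operators of the $\phi_i$ in (1) have orthogonal supports, so one basis diagonalizes them all. If $\Delta$ is the expectation onto that diagonal, then $\phi_i=\phi_i\circ\Delta$ for every $i$, and hence $\phi=\phi\circ\Delta$. Without countable additivity this fails even for pure states, by Koszmider's counterexample to Anderson's conjecture [Ko].
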